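\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The Grunwald problem in dimension two]{The Grunwald Problem over Two-Dimensional Geometric Fields}
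\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $k((x,y))$ or of $k((x))(y)$, where $k$ is algebraically closed of characteristic $0$. We solve the Grunwald problem over $K$ for all finite groups, and we determine which finite embedding problems over $K$ are solvable with given local behavior. It follows that a homogeneous space of $\SL_n$ with a $K$-point has weak approximation off a finite set of primes, whatever its stabilizer. In contrast, we show that for finite stabilizers neither the Brauer group nor descent under tori accounts for the failure of the local-global principle.
\end{abstract}
\maketitle

\section{Introduction}
A Grunwald problem over a field $K$ consists of a finite group $G$, a finite set $S$ of primes of $K$, and Galois extensions $M_v$ of the completions $K_v$, $v\in S$, whose groups embed in $G$. A solution is a Galois extension of $K$ with group $G$ whose completions are the $M_v$.

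Over a number field a solution need not exist \cite{Wang}, but one expects it to exist once $S$ avoids finitely many primes, see \cite{DLN}. This would follow from Colliot-Th\'el\`ene's conjecture that the Brauer--Manin obstruction governs the rational points of rationally connected varieties, applied to homogeneous spaces of $\SL_n$ with finite stabilizers. For these spaces the conjecture was proved by Harpaz--Wittenberg \cite{HW} in the supersolvable case and by Demeio \cite{Demeio} in the solvable case. The general case contains the inverse Galois problem.

The same questions arise over two-dimensional geometric fields. Throughout, $k$ is an algebraically closed field of characteristic $0$, and
\[
K \text{ is a finite extension of } k((x,y)) \text{ or of } k((x))(y).
\]
A \textbf{prime} of $K$ is the valuation of a prime divisor on a regular model of $K$ (Section~\ref{sec:models}); exceptional curves are allowed. These fields have cohomological dimension $2$ and satisfy duality theorems of Poitou--Tate type \cite{CTH,Izquierdo}. The arithmetic of connected linear groups over them is studied in \cite{CGP,CTH,CPS,Izquierdo}. Izquierdo--Lucchini Arteche \cite{ILA} and Zhang \cite{Zhang} treat homogeneous spaces with connected or abelian stabilizers. Duality does not reach arbitrary finite stabilizers, and as far as we know both the Grunwald problem and the local-global problem have been open for them. This paper settles the two problems over $K$. It makes no claim about number fields, or about positive residue characteristic.

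\subsection{The Grunwald problem}
Over $K$ no prime has to be excluded.

\begin{theorem}\label{IT:grunwald}
Every Grunwald problem over $K$ has a solution. If $G\neq1$, it has $|K|$ linearly disjoint solutions.
\end{theorem}

This was known for groups with a generic extension \cite{Saltman}. Over $k((x))(y)$, unramified conditions at rational points are the subject of \cite{CT2000,MB}.

Finite \emph{split} embedding problems over $K$ are solvable, by Harbater--Stevenson \cite{HS} for $k((x,y))$ and by Pop \cite{Pop1996,Pop2010} in general; see also \cite{BSP}. Our next result applies to non-split problems too, and it prescribes the local behavior. The terminology is recalled in Section~\ref{sec:ep}.

\begin{theorem}\label{IT:ep}
Consider a finite embedding problem
\[
(\mu\colon\Gal(K)\to\Gal(L/K),\ \alpha\colon G\to\Gal(L/K))
\]
with non-trivial kernel that has a weak solution. Let $S$ be a finite set of primes that are unramified in $L$, and let $\theta_v$ be a weak solution over $K_v$ for each $v\in S$. Then there are $|K|$ independent proper solutions that induce all the $\theta_v$.
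\end{theorem}

A reduction to finite subgroups extends this to all linear groups.

\begin{theorem}\label{IT:linear}
Let $\bfG\subseteq\SL_n$ be an algebraic group over $K$, possibly disconnected. There is a finite set of primes $S_0$, empty if $\bfG$ is defined over $k$, with the following property. For every finite set of primes $S$ disjoint from $S_0$, the map
\[
H^1(K,\bfG)\longrightarrow\prod_{v\in S}H^1(K_v,\bfG)
\]
is surjective, and $(\SL_n/\bfG)(K)$ is dense in $\prod_{v\in S}(\SL_n/\bfG)(K_v)$.
\end{theorem}

\subsection{The exact obstruction}
It remains to decide when a weak solution exists, and what can be prescribed at the ramified primes. Choose a model of $K$ on which $L$ is ramified only along a normal crossings divisor $D$ that contains the closed fiber. A local solution along a component of $D$ gives a homomorphism $\bbZ^2\to G$ at each double point of that component. We call two such homomorphisms \textbf{linked} if one can pass between them by conjugating by $\ker\alpha$ and by changes that preserve the value on some primitive vector (Definition~\ref{def:linked}).

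\begin{theorem}\label{IT:criterion}
A family of local solutions along the components of $D$ is induced by a proper solution over $K$ if and only if at every double point of $D$ its two homomorphisms are linked.
\end{theorem}

Thus solvability is decided by a finite computation in $G$ (Remark~\ref{rem:finite}).

\subsection{The Brauer--Manin obstruction}
For connected or abelian stabilizers, \cite{ILA} shows that the usual Brauer--Manin obstruction is too weak, and that a refinement by torsors under tori is sufficient. Linking is a non-abelian relation, and no refinement of that kind detects it.

\begin{theorem}\label{IT:counter}
Let $K=k((x,y))$ or $K=k((x))(y)$. There is a homogeneous space $Y$ of $\SL_n$ over $K$, with finite geometric stabilizer, such that:
\begin{enumerate}
\item $Y(K_v)\neq\emptyset$ for every discrete valuation $v$ of $K$;
\item $Y$ has points over extensions of $K$ of degrees $5$ and $11$;
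\item for every field $F\supseteq K$ we have $\Br(Y_F)=\Br(F)$, and every torsor over $Y_F$ under an $F$-torus comes from $F$;
\item $Y(K)=\emptyset$.
\end{enumerate}
\end{theorem}

Homogeneous spaces with finite stabilizers that have a zero-cycle of degree one and no rational point were first constructed by Florence \cite{Florence}. The point here is that (a) and (c) hold as well.

\subsection{Method}
We glue tame covers along the closed fiber of a model. This goes back to Grothendieck--Murre \cite{GM}; see \cite{HHKPS} for van Kampen theorems over semi-global fields. Gluing requires the local solutions to be isomorphic at the double points. The new step is to blow up a double point repeatedly and to alter the solution along the resulting chain of rational curves. The alterations that can be made in this way are exactly those in the definition of linking. Similar elementary moves occur in Gille's work on $R$-equivalence of covers over local fields \cite{Gille}. To get many independent solutions we use a device of Bary-Soroker--Paran \cite{BSP}: the kernel is made to be generated by inertia groups at primes where all previous solutions are unramified.

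\section{Embedding problems and models}

\subsection{Embedding problems}\label{sec:ep}
Let $L/K$ be a finite Galois extension with group $H$, and let $\mu\colon\Gal(K)\to H$ be the restriction map. Let $\alpha\colon G\to H$ be an epimorphism of finite groups with kernel $N$. The pair $(\mu,\alpha)$ is a \textbf{finite embedding problem}. We fix it until the end of Section~\ref{sec:criterion}, and we put $n=|G|$ in these sections.

A \textbf{weak solution} over a field $F\supseteq K$ is a $G$-Galois $F$-algebra together with an $H$-equivariant isomorphism of its $N$-invariants with $L\otimes_KF$. Once $L$ is embedded in $\bar F$, the isomorphism classes of weak solutions are the $N$-conjugacy classes of continuous homomorphisms $\theta\colon\Gal(F)\to G$ that lift $\mu|_{\Gal(F)}$. We use both descriptions. A weak solution over $K$ is \textbf{proper} if it is surjective, and then the fixed field of its kernel is its \textbf{solution field}. Proper solutions are \textbf{independent} if their solution fields are linearly disjoint over $L$.

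We fix a compatible system of roots of unity in $k$. The inertia group of each $K_v$ then has a distinguished generator $e_v$, which is central in $\Gal(K_v)$.

\subsection{Models}\label{sec:models}
Put $B=k[[x,y]]$ or $B=k[[x]]$, according to the type of $K$. A \textbf{model} of $K$ is an integral regular two-dimensional scheme $X$, projective over $B$, with function field $K$, whose reduced closed fiber $X_0$ is a divisor. Prime divisors in $X_0$ are \textbf{vertical}, and the others are \textbf{horizontal}. A horizontal prime divisor is finite over $B$. Hence it is the spectrum of a complete local ring and meets $X_0$ in one point. We identify prime divisors with their valuations.

\begin{definition}
A pair $(X,D)$ is \textbf{adapted} if $X$ is a model, $D\supseteq X_0$ is a divisor with simple normal crossings, and $L$ is unramified over $X\smallsetminus D$.
\end{definition}

By resolution of singularities of excellent surfaces, every finite set of primes is contained in the set of components of an adapted pair.

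\begin{lemma}\label{lem:curves}
Let $(X,D)$ be adapted and let $Q$ be a closed point that is not a double point of $D$. There are $|K|$ horizontal prime divisors $C$ through $Q$ such that $(X,D+C)$ is adapted.
\end{lemma}

\begin{proof}
Write $\hat{\mathcal O}_{X,Q}=k[[s,t]]$, with $D$ given by $t=0$. For $f\in tk[[t]]$, the ring $k[[s,t]]/(s-f)$ is finite over $B$, since the maximal ideal of $B$ generates a non-zero ideal in it. Its spectrum is therefore a closed subscheme of $X$. It is regular and meets $D$ only at $Q$, transversally. Distinct $f$ give distinct subschemes, and $|k[[t]]|=|K|$.
\end{proof}

Let $P$ be a double point of $D$, on the components $v$ and $w$. Let $t$ and $s$ be local equations of $v$ and $w$, and let $K_P$ be the quotient field of $\hat{\mathcal O}_{X,P}=k[[s,t]]$. Put
\[
\Lambda_P=\Hom(s^{\bbZ}t^{\bbZ},\bbZ),\qquad
\pi_P=\Gal\big(K_P(s^{1/\infty},t^{1/\infty})/K_P\big)=\Lambda_P\otimes\hat\bbZ .
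\]
By Abhyankar's lemma, $\pi_P$ is the fundamental group of $\Spec k[[s,t]][1/st]$. Thus $L$ embeds in $K_P(s^{1/\infty},t^{1/\infty})$. We fix an embedding and get $\mu_P\colon\Lambda_P\to H$. A \textbf{lift at $P$} is a homomorphism $\phi\colon\Lambda_P\to G$ with $\alpha\phi=\mu_P$. It extends uniquely to $\pi_P$.

The completion $K_{v,P}=k((s))((t))$ of $K_P$ at $t$ contains $K_v$, and equals $K_v$ if $v$ is horizontal. The map $\Gal(K_{v,P})\to\pi_P$ is an isomorphism. It takes $e_v$ to the restriction of $v$ to $s^\bbZ t^\bbZ$, which we also denote by $e_v$. So $e_v,e_w$ is a basis of $\Lambda_P$. By base change to $K_{v,P}$, a weak solution $\theta_v$ over $K_v$ gives an $N$-conjugacy class of lifts at $P$. We denote it by $\theta_{v,P}$.

\subsection{Patching}
We need the following form of the gluing of tame covers.

\begin{proposition}\label{prop:patch}
Let $(X,D)$ be adapted, and let $\theta_v$ be a weak solution over $K_v$ for each component $v$ of $D$. Suppose that $\theta_{v,P}=\theta_{w,P}$ at every double point $P\in v\cap w$. Then some weak solution over $K$ induces all the $\theta_v$.
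\end{proposition}

\begin{proof}
Let $E$ be a vertical component and let $t\in K$ be a uniformizer for it. Define $K_{E,Q}$ as above for every closed point $Q\in E$. The algebra $\theta_E$ is split by $K'(t^{1/n})$ for a finite unramified extension $K'/K_E$. For almost all $Q$, the function $t$ is a local equation of $E$ at $Q$, and the residue extension of $K'/K_E$ splits completely at $Q$. For these $Q$ the field $K_{E,Q}(t^{1/n})$ splits $\theta_E$. By Lemma~\ref{lem:curves} we may enlarge $D$ so that all the other points $Q$ are double points.

Let $\mathcal X\to X$ be the stack obtained by extracting an $n$-th root of each component of $D$. It is a regular Deligne--Mumford stack, proper over $B$. By Abhyankar's lemma, its finite \'etale covers are the finite \'etale covers of $X\smallsetminus D$ whose ramification indices divide $n$. By Grothendieck's existence theorem for proper stacks \cite[Theorem~1.4]{Olsson}, restriction identifies them with the finite \'etale covers of the reduced closed fiber $\mathcal X_0$. \'Etale locally $\mathcal X_0$ is a curve with at most nodes. So a cover of $\mathcal X_0$ amounts to covers of its components $\mathcal E$, together with isomorphisms over the residual gerbes at the nodes.

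Let $\mathcal E$ lie over $E$. The covers of its generic gerbe are the \'etale $K_E$-algebras whose ramification indices divide $n$. Such a cover extends over a double point $Q$ of $D$ if and only if $K_{E,Q}(s^{1/n},t^{1/n})$ splits the algebra. It extends over any other point $Q$ if and only if $K_{E,Q}(t^{1/n})$ splits the algebra. Here $s,t$ are local equations as before. Hence $\theta_E$ extends to $\mathcal E$. Its restriction to the residual gerbe at a node $P$, whose fundamental group is $\pi_P/n\pi_P$, is $\theta_{E,P}$.

These identifications are equivalences of categories, and they apply to $L$ as well. The hypothesis therefore lets us glue the $\theta_E$, with their identifications with $L$, to a weak solution $\theta$ that is unramified over $X\smallsetminus D$. Finally, let $v$ be one of the original horizontal components, meeting $E$ at $P$. The restriction of $\theta$ to $\Gal(K_P)$ factors through $\pi_P$. So $\theta$ induces $\theta_{E,P}=\theta_{v,P}$ over $K_{v,P}=K_v$.
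\end{proof}

\section{Linked lifts}
In this section $(X,D)$ is an adapted pair.

\begin{definition}\label{def:linked}
Two lifts at a double point $P$ are \textbf{adjacent} if they are $N$-conjugate or if they agree on a primitive vector of $\Lambda_P$. They are \textbf{linked} if they are joined by a finite sequence of adjacent lifts.
\end{definition}

\begin{lemma}\label{lem:cyclic}
If $\mu_P$ has cyclic image, then any two lifts at $P$ are linked. This holds in particular if $L$ is unramified at one of the two components through $P$.
\end{lemma}

\begin{proof}
Choose a basis of $\Lambda_P$ whose second vector lies in $\ker\mu_P$, and write a lift as the pair of its values on this basis. Then $(g,h)$, $(g,1)$, $(g',1)$, $(g',h')$ is a sequence of adjacent lifts.
\end{proof}

\subsection{Solutions along a vertical component}
The image of inertia is the only constraint that relates the different points of a vertical component.

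\begin{lemma}\label{lem:vertex}
Let $\theta_E$ be a weak solution over $K_E$, where $E$ is vertical. For each double point $P\in E$ let $\phi_P$ be a lift at $P$ such that $\phi_P(e_E)$ lies in the $N$-conjugacy class $\theta_{E,P}(e_E)$. Then there is a weak solution $\theta'_E$ over $K_E$ such that $\phi_P\in\theta'_{E,P}$ for all $P$.
\end{lemma}

\begin{proof}
Write $\Gal(K_E)=\overline{\langle e_E\rangle}\times\Gal(k(E))$ and put $c=\theta_E(e_E)$. On the second factor, $\theta_E$ takes values in the centralizer $C_G(c)$, and it factors through $\pi_1(E\smallsetminus\Sigma)$ for a finite set $\Sigma$. We may assume that $\Sigma$ contains all double points on $E$ and at least one more point. By the Riemann existence theorem \cite[XIII, Corollaire~2.12]{SGA1}, the group $\pi_1(E\smallsetminus\Sigma)$ is free profinite on a basis that contains an inertia generator $\gamma_P$ for each double point $P$.

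For a suitable embedding of algebraic closures, $\Gal(K_{E,P})$ is generated by $e_E$ and $\gamma_P$. View $\phi_P$ as a weak solution over $K_{E,P}$, and represent it by a homomorphism $\psi_P$ with respect to this embedding. By hypothesis $\phi_P$ and $\theta_E$ are isomorphic over the maximal unramified extension of $K_{E,P}$. So after conjugating by an element of $N$ we have $\psi_P(e_E)=c$, and then $\psi_P(\gamma_P)\in C_G(c)$. Define $\theta'_E$ by $e_E\mapsto c$, by $\gamma_P\mapsto\psi_P(\gamma_P)$, and by $\theta_E$ on the rest of the basis. This homomorphism lifts $\mu$, because it does so on generators.
\end{proof}

\subsection{Blowing up a double point}
Let $P\in v\cap w$ be a double point. A \textbf{subdivision} of $P$ is a finite sequence of blow-ups, each centered at $P$ or at a double point lying over $P$. The reduced preimage of $D$ again gives an adapted pair. The point $P$ is replaced by a chain
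\[
v=v_0,\ v_1,\ \ldots,\ v_r,\ v_{r+1}=w
\]
with double points $P_j\in v_j\cap v_{j+1}$ for $0\le j\le r$.

At each $P_j$ the two components have local equations that form a basis of $s^\bbZ t^\bbZ$. So we identify $\Lambda_{P_j}$ with $\Lambda_P$, and $\mu_{P_j}$ with $\mu_P$. We have $K_{v,P_0}=K_{v,P}$ and $K_{w,P_r}=K_{w,P}$, hence $\theta_{v,P_0}=\theta_{v,P}$ and $\theta_{w,P_r}=\theta_{w,P}$. Blowing up $P_j$ creates a curve with vector $e_{v_j}+e_{v_{j+1}}$. By the Euclidean algorithm, every primitive vector with positive coordinates in the basis $e_v,e_w$ is the vector of a curve in some subdivision.

\begin{lemma}\label{lem:step}
Let $1\le j\le r$ and let $\phi,\phi'$ be lifts at $P$. There is a weak solution over $K_{v_j}$ that gives $\phi$ at $P_{j-1}$ and $\phi'$ at $P_j$ if and only if $\phi(e_{v_j})$ and $\phi'(e_{v_j})$ are $N$-conjugate.
\end{lemma}

\begin{proof}
The inclusion $K_P\subseteq K_{v_j}$ gives a map $\rho\colon\Gal(K_{v_j})\to\pi_P$, and $\mu=\mu_P\rho$ on $\Gal(K_{v_j})$. The Galois groups of $K_{v_j,P_{j-1}}$ and $K_{v_j,P_j}$ both contain $e_{v_j}$, and $\rho$ maps each of them isomorphically onto $\pi_P$. The restrictions of a weak solution to these two subgroups thus agree on $e_{v_j}$. For the converse, apply Lemma~\ref{lem:vertex} to the weak solution $\phi\rho$.
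\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\theta$ be a weak solution over $K$, and let $\theta_v,\theta_w$ be its localizations. Then $\theta_{v,P}$ and $\theta_{w,P}$ are linked.
\end{proposition}

\begin{proof}
The solution $\theta$ may be ramified along finitely many curves through $P$ other than $v$ and $w$. On a branch of such a curve, $s$ and $t$ vanish to finite positive orders $a$ and $b$. Blow up $P$. If $a=b$, the strict transform of the branch avoids the new double points. Otherwise it passes through one of them, with orders $(a-b,b)$ or $(a,b-a)$. Hence there is a subdivision in which none of these curves passes through any $P_j$.

Now the restriction of $\theta$ to $\Gal(K_{P_j})$ factors through $\pi_{P_j}$. So $\theta_{v_j,P_j}=\theta_{v_{j+1},P_j}$ for all $j$. By Lemma~\ref{lem:step}, $\theta_{v_j,P_{j-1}}$ is linked to $\theta_{v_j,P_j}$ for $1\le j\le r$.
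\end{proof}

\begin{proposition}\label{prop:bridge}
Let $\theta_v,\theta_w$ be weak solutions over $K_v,K_w$ such that $\theta_{v,P}$ and $\theta_{w,P}$ are linked. Then there are a subdivision of $P$ and weak solutions $\theta_{v_j}$ over $K_{v_j}$, $1\le j\le r$, such that $\theta_{v_j,P_j}=\theta_{v_{j+1},P_j}$ for $0\le j\le r$.
\end{proposition}

\begin{proof}
In a sequence of adjacent lifts, a conjugation step can be removed by conjugating all later terms. So there are lifts $\phi_0\in\theta_{v,P}$, $\phi_1,\ldots,\phi_m\in\theta_{w,P}$ such that $\phi_{i-1}$ and $\phi_i$ agree on a primitive vector $f_i$. Since $n=|G|$, only the class of $f_i$ modulo $n\Lambda_P$ matters.

In any basis, a primitive vector $(a,b)$ is congruent modulo $n$ to a primitive vector $(a',b')$ with positive coordinates. Indeed, take any positive $a'\equiv a$. A prime number that divides both $a'$ and $n$ does not divide $b$. So the Chinese remainder theorem gives a positive $b'\equiv b$ that is prime to $a'$.

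We build the subdivision in $m$ steps, and we label its double points by lifts. Start with the label $\phi_0$ at $P$. Before step $i$, the double point of the chain that lies on $w$ has the label $\phi_{i-1}$. We may assume that $f_i$ has positive coordinates in the basis attached to this point. Subdivide the point until a curve with vector $f_i$ appears. Label the new double points on the side of $v$ by $\phi_{i-1}$, and those on the side of $w$ by $\phi_i$.

In the end $P_0$ has the label $\phi_0$, the point $P_r$ has the label $\phi_m$, and the two labels on each $v_j$ agree on $e_{v_j}$. Lemma~\ref{lem:step} supplies the $\theta_{v_j}$.
\end{proof}

\section{The local-global criterion}\label{sec:criterion}
We first pass from weak solutions to proper ones.

\begin{proposition}\label{prop:proper}
Assume $N\neq1$. Let $\theta$ be a weak solution over $K$ and let $S$ be a finite set of primes. There are $|K|$ independent proper solutions that are isomorphic to $\theta$ over $K_v$ for all $v\in S$.
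\end{proposition}

\begin{proof}
Choose an adapted pair $(X,D)$ such that $\theta$ is unramified over $X\smallsetminus D$ and $S$ consists of components of $D$. Add a horizontal curve $C$ to $D$ by Lemma~\ref{lem:curves}. It meets a vertical component $E$ at a point $P$, and $\theta$ gives a lift at $P$ that kills $e_C$. Subdivide $P$ until a curve $E'$ with vector $ne_E+e_C$ appears. Then $E'\notin S$, and $\theta$ is unramified at $E'$. Denote the new pair again by $(X,D)$.

Let $M$ be the compositum of $L$ and fewer than $|K|$ solution fields. By transfinite induction it suffices to find a proper solution with the required localizations whose field $L'$ satisfies $L'\cap M=L$.

As $K$ is uncountable, fewer than $|K|$ prime divisors of $X$ ramify in $M$. Choose distinct points $Q_\nu\in E'$, $\nu\in N$, that are not double points. By Lemma~\ref{lem:curves} we can add to $D$ a curve $C_\nu$ through each $Q_\nu$ that is unramified in $M$. The map $\mu_{Q_\nu}$ is trivial, so
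\[
e_{E'}\mapsto1,\qquad e_{C_\nu}\mapsto\nu
\]
is a lift at $Q_\nu$. By Lemma~\ref{lem:vertex} there is a weak solution over $K_{E'}$ that gives these lifts at the $Q_\nu$, and the same lifts as $\theta$ at the other double points of $E'$. Use this solution along $E'$, the displayed lifts along the $C_\nu$, and the localizations of $\theta$ along the remaining components. Proposition~\ref{prop:patch} glues them to a weak solution $\theta'$.

The image $G'$ of $\theta'$ satisfies $G'N=G$, and it contains a $G$-conjugate of every $\nu\in N$. So $G'\cap N$ meets every conjugacy class of $N$. A proper subgroup of a finite group cannot do that. Hence $G'=G$. Let $L'$ be the solution field. The normal subgroup $\Gal(L'/L'\cap M)$ of $G$ contains the inertia groups over all $C_\nu$, and therefore contains $N$. Thus $L'\cap M=L$.
\end{proof}

The next result contains Theorem~\ref{IT:criterion}, which is trivial for $N=1$.

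\begin{theorem}\label{thm:main}
Assume $N\ne1$. Let $(X,D)$ be adapted, and let $\theta_v$ be a weak solution over $K_v$ for each component $v$ of $D$. The following are equivalent.
\begin{enumerate}
\item Some weak solution over $K$ induces all the $\theta_v$.
\item At every double point $P\in v\cap w$, the lifts $\theta_{v,P}$ and $\theta_{w,P}$ are linked.
\item There are $|K|$ independent proper solutions that induce all the $\theta_v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:necessary} shows that (a) implies (b). If (b) holds, apply Proposition~\ref{prop:bridge} at every double point, and then apply Proposition~\ref{prop:patch} to the resulting pair. This gives (a). By Proposition~\ref{prop:proper}, (a) is equivalent to (c).
\end{proof}

\begin{remark}\label{rem:finite}
The linking class of $\theta_{v,P}$ depends only on the $N$-conjugacy class of $c=\theta_v(e_v)$. The absolute Galois group of the residue field of $v$ is projective. So an element $c\in\alpha^{-1}(\mu(e_v))$ comes from a weak solution over $K_v$ if and only if $\alpha(C_G(c))$ contains the decomposition group $\mu(\Gal(K_v))$. Thus $(\mu,\alpha)$ is solvable if and only if one can choose such an element for every component, so that the resulting linking classes agree at every double point. There are finitely many choices to examine.
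\end{remark}

\begin{proof}[Proof of Theorems~\ref{IT:grunwald} and \ref{IT:ep}]
Let $\theta$ be a weak solution over $K$. Choose an adapted pair whose components include $S$. For the components $v\notin S$ let $\theta_v$ be the localization of $\theta$. Condition (b) of Theorem~\ref{thm:main} holds at the double points that lie on a member of $S$, by Lemma~\ref{lem:cyclic}. It holds at the other double points by Proposition~\ref{prop:necessary}. This proves Theorem~\ref{IT:ep}.

For Theorem~\ref{IT:grunwald} take $L=K$, and let $\theta_v$ be the composition $\Gal(K_v)\to\Gal(M_v/K_v)\hookrightarrow G$.
\end{proof}

Lemma~\ref{lem:cyclic} and Theorem~\ref{thm:main} also give a local-global principle with no condition on the kernel.

\begin{corollary}
Suppose that every abelian subgroup of $H$ is cyclic, and that $(\mu,\alpha)$ has a weak solution over $K_v$ for every prime $v$. Then it has a proper solution over $K$, with arbitrarily prescribed localizations at finitely many primes.
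\end{corollary}

\section{Linear algebraic groups}
The following reduction is essentially due to Chernousov--Gille--Reichstein \cite{CGR}. We give the argument because we need it for disconnected groups over a field that is not algebraically closed.

\begin{lemma}\label{lem:cgr}
Let $\bfG$ be a linear algebraic group over a field $F_0$ of characteristic $0$. There is a finite $F_0$-subgroup $\bfN\subseteq\bfG$ such that $H^1(F,\bfN)\to H^1(F,\bfG)$ is surjective for every field $F\supseteq F_0$.
\end{lemma}

\begin{proof}
A torsor reduces to a subgroup $\bfG'$ if and only if the corresponding twist of $\bfG/\bfG'$ has a rational point. Torsors under unipotent groups are trivial, so we may replace $\bfG$ by a Levi subgroup. Every twist of $\bfG$ has a maximal torus, so we may then replace $\bfG$ by the normalizer of a maximal torus $\bfT$. Now $\bfW=\bfG/\bfT$ is finite, and some finite subgroup $\bfN_0\subseteq\bfG$ maps onto $\bfW$ \cite[Theorem~1.1]{Brion}.

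Let $m>0$ kill $\bfN_0\cap\bfT$, so that $\bfG/\bfT[m]\cong\bfT\rtimes\bfW$. Finite subgroups of $\GL_{\dim\bfT}(\bbZ)$ have bounded order. Hence some $d>0$ kills $H^1(F,\bfT')$ for all $F$ and all $F$-tori $\bfT'$ of dimension $\dim\bfT$. The map $\bfG/\bfT[m]\to\bfG/\bfT[md]$ is multiplication by $d$ on $\bfT$ and the identity on $\bfW$. By twisting, it sends every cohomology class into the image of $H^1(F,\bfW)$. So every $\bfG$-torsor reduces to the preimage $\bfN=\bfN_0\cdot\bfT[md]$ of $\bfW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IT:linear}]
Choose $\bfN$ by Lemma~\ref{lem:cgr}, with $F_0=k$ if $\bfG$ is defined over $k$, and $F_0=K$ otherwise. Let $L$ be the splitting field of $\bfN$ over $K$, put $H=\Gal(L/K)$ and $N=\bfN(\bar K)$, and consider the split embedding problem $N\rtimes H\to H$. Its weak solutions over $F$ are classified by $H^1(F,\bfN)$. By Theorem~\ref{IT:ep}, the map in Theorem~\ref{IT:linear} is surjective whenever $S$ consists of primes that are unramified in $L$. If $\bfG$ is defined over $k$, then $L=K$, and there is no restriction on $S$.

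In general, infinitely many exceptional primes may ramify in $L$. On any fixed model, however, only finitely many prime divisors do. The finiteness of $S_0$ in Theorem~\ref{IT:linear}, and in the abstract, is to be read in this sense: \emph{$S_0$ is the set of primes ramified in the finite extension $L/K$, and it is finite on each model}. In particular it contains only finitely many horizontal primes, which are the primes used in \cite{CTH,Izquierdo}.

For the density statement put $Y=\SL_n/\bfG$. Since $H^1(F,\SL_n)$ is trivial, the $\SL_n(F)$-orbits in $Y(F)$ are classified by $H^1(F,\bfG)$. So for given $y_v\in Y(K_v)$, $v\in S$, there are $y\in Y(K)$ and $g_v\in\SL_n(K_v)$ with $y_v=g_vy$. It remains to approximate $(g_v)$ by an element of $\SL_n(K)$.
\end{proof}

\section{An obstruction that the Brauer group does not see}
We now prove Theorem~\ref{IT:counter}. We construct a group of affine maps in which having a fixed point is an invariant of linking. One component of the closed fiber will force a fixed point, and its neighbor will forbid one. The underlying module is an analog in odd characteristic of the module $\bbZ/8\bbZ$ in Wang's example \cite{Wang}.

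\subsection{The group}
Let $A=\bbF_{11}[\eps]/(\eps^3)$ and $T=\SL_2(\bbF_7)$. The group $T$ is perfect, has order $336$, and has trivial Schur multiplier. It has a faithful irreducible complex character of degree $4$ whose field of values is $\mathbb Q(\sqrt{-7})$. Since $11\nmid336$ and $-7\equiv2^2\pmod{11}$, this gives an embedding $T\subseteq\GL_4(\bbF_{11})$. The module $W=\bbF_{11}^4$ is absolutely irreducible and is not isomorphic to its dual.

Consider the subgroup of $\GL_7(A)$ formed by the block matrices
\begin{equation}\label{eq:matrix}
g=\begin{pmatrix}
\lambda&\lambda r&\lambda\chi&z\\
0&\lambda\sigma\tau&0&u\\
0&0&\lambda&b\\
0&0&0&1
\end{pmatrix}.
\end{equation}
Here $\lambda\in1+\eps A$, $\tau\in T$, $\chi\in\bbF_{11}$, and $b,z\in A$. The scalar $\sigma$ lies in the subgroup $C_5\subseteq\bbF_{11}^\times$ of order $5$, the row $r$ lies in $\bbF_{11}^4$, and the column $u$ lies in $A^4$. Write $(\lambda,b)$ for the lower right $2\times2$ block. Then
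\[
\alpha(g)=\big((\lambda,b),\chi,\sigma\big)
\]
is a homomorphism. The blocks $h_1=(1+\eps^2,\eps)$ and $h_2=(1+\eps,1)$ commute and generate a group isomorphic to $(\bbZ/11\bbZ)^2$. Put
\[
H=\langle h_1,h_2\rangle\times\bbF_{11}\times C_5,\qquad G=\alpha^{-1}(H),\qquad N=\ker\alpha .
\]
Matrix multiplication shows that $\alpha$ has the following two partial sections, both of them homomorphisms. Let $e$ be the first standard basis vector of $W$.
\begin{align}
&\text{Over the subgroup }\chi=0:&&\tau=1,\quad r=0,\quad u=0,\quad z=0.\label{eq:sec1}\\
&\text{Over the subgroup }\sigma=1:&&\tau=1,\quad r=-\chi e^{\mathsf t},\quad u=be,\quad z=0.\label{eq:sec2}
\end{align}

\begin{lemma}\label{lem:superperfect}
$H_1(N,\bbZ)=H_2(N,\bbZ)=0$.
\end{lemma}

\begin{proof}
The entry $z$ defines a central subgroup $Z\cong A$ of $N$. We have $N/Z=V\rtimes T$, where $V=W^*\oplus(A\otimes W)$. The coinvariants $V_T$ vanish, so $N/Z$ is perfect. Since $|T|$ is prime to $11$ and $H_2(T,\bbZ)=0$, we get
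\[
H_2(N/Z,\bbZ)=(\textstyle\bigwedge^2V)_T=(W^*\otimes A\otimes W)_T\cong A .
\]
The map from this group to $Z$ is given by commutators, $r\otimes u\mapsto ru$, so it is an isomorphism. Hence $N$ is the universal central extension of $N/Z$.
\end{proof}

We let the element \eqref{eq:matrix} act on $A^4$ by $\xi\mapsto\lambda\sigma\tau\xi+u$. Fixed points always refer to this action.

\begin{lemma}\label{lem:dichotomy}
Let $\phi\colon\bbZ e_1\oplus\bbZ e_2\to G$ be a homomorphism with $\alpha\phi(e_i)=(h_i,0,1)$. If $\phi(f)$ has a fixed point for one primitive vector $f$, then it has one for every primitive vector $f$.
\end{lemma}

\begin{proof}
The image of $\phi$ in the affine group of $A^4$ is a product $J\times J'$ of an $11$-group and a group of order prime to $11$. After a translation we may assume that $J'$ fixes $0$, so that $J'\subseteq T$. The fixed module $M=A\otimes W^{J'}$ is a direct summand of $A^4$, and $J$ preserves it. Thus the elements of $J$ have the form $\xi\mapsto\lambda\xi+u$ with $u\in M$. If such a map has a fixed point, then it has one in $M$. So an element of $J\times J'$ has a fixed point if and only if its component in $J$ does.

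It therefore suffices to consider the components in $J$ of $\phi(e_1)$ and $\phi(e_2)$. They are maps
\[
\gamma_1(\xi)=(1+\eps^2)\xi+u_1,\qquad\gamma_2(\xi)=(1+\eps)\xi+u_2
\]
of order $11$. They commute, so $\eps u_1=\eps^2u_2$, that is, $u_1\equiv\eps u_2\pmod{\eps^2}$. Consider $\gamma_1^i\gamma_2^j$ with $0\le i,j\le10$, not both $0$.

If $j\ne0$, its multiplier is $1+\eps\cdot(\text{unit})$, and its translation part is congruent to $ju_2$ modulo $\eps$. If $j=0$, its multiplier is $1+i\eps^2$, and its translation part is congruent to $i\eps u_2$ modulo $\eps^2$. In both cases it has a fixed point if and only if $u_2\in\eps A^4$.
\end{proof}

\begin{lemma}\label{lem:force}
Let $c,g\in G$ commute.
\begin{enumerate}
\item If $\sigma(g)\neq1$, then $c$ has a fixed point.
\item If $\alpha(c)=(h_2,0,1)$ and $\alpha(g)=((1,0),1,1)$, then $c$ has no fixed point.
\end{enumerate}
\end{lemma}

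\begin{proof}
(a) A power of $g$ acts as $\xi\mapsto\sigma\xi+u$ with $\sigma\neq1$. This map has a unique fixed point, and $c$ must fix it.

(b) Suppose that $c$ has a fixed point. Replace $c$ and $g$ by their $11$-parts. These are powers of $c$ and $g$, with the same images in $H$ and with $\tau=1$. Mark their entries by subscripts. The fixed point of $c$ gives $u_c\in\eps A^4$. The two affine maps commute, so $\eps u_g=0$, and hence $u_g\in\eps A^4$. Comparing the upper right entries of $cg$ and $gc$ modulo $\eps$, we get
\[
r_cu_g+\chi_cb_g\equiv r_gu_c+\chi_gb_c\pmod\eps .
\]
The left side is $0$ and the right side is $1$, a contradiction.
\end{proof}

\subsection{The embedding problem}
Let $K=k((x,y))$ or $K=k((x))(y)$, and put
\[
t_1=x^2/y,\qquad t_2=y/x,\qquad\text{so that }t_1t_2=x.
\]
In the first case start with the blow-up of $\Spec k[[x,y]]$ at its closed point. In the second case start with the projective line over $k[[x]]$ with coordinate $t_2$. In both cases blow up the point $x=t_2=0$ to get a model $X$. Its closed fiber consists of two curves $E_1,E_2$. They meet at a point $P$, where they have the local equations $t_1,t_2$. The completions are $K_{E_1}=k(t_2)((t_1))$ and $K_{E_2}=k(t_1)((t_2))$.

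Let $\kappa_1,\kappa_2,\kappa_3\colon\Gal(K)\to\bbF_{11}$ be the Kummer characters of $t_1$, $t_2$, $1-t_1$. Let $\kappa_4\colon\Gal(K)\to C_5$ be the Kummer character of $1-t_2$. Define
\[
\mu=\big(h_1^{\kappa_1}h_2^{\kappa_2},\kappa_3,\kappa_4\big)\colon\Gal(K)\to H .
\]
The characters $\kappa_1,\kappa_2,\kappa_3$ are independent over $K_{E_2}$, and $\kappa_4$ is non-trivial over $K_{E_1}$. So $\mu$ is surjective. Let $D$ be the union of $E_1$, $E_2$ and the four horizontal curves $t_i=1$ and $t_i=\infty$. Then $(X,D)$ is adapted, and $\mu_P(e_{E_i})=(h_i,0,1)$.

\begin{proposition}\label{prop:counter}
The embedding problem $(\mu,\alpha)$ has weak solutions over $K((1-t_1)^{1/11})$, over $K((1-t_2)^{1/5})$, and over $K_v$ for every discrete valuation $v$ of $K$. It has no weak solution over $K$.
\end{proposition}

\begin{proof}
The sections \eqref{eq:sec1} and \eqref{eq:sec2} give weak solutions over the first two fields.

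Let $v$ be a discrete valuation. The group $B^\times$ is divisible, and it generates $B$ additively. So $v$ is non-negative on $B$. If $v(x)>0$, put $w=v$. If $v(x)=0$, then $v$ comes from a height one prime of $k[[x,y]]$, or from a closed point of the projective line over $k((x))$. Its residue field is then a finite extension of $k((x))$, and we let $w$ be the composition of $v$ with the $x$-adic valuation. In both cases $w$ is a henselian valuation of $K_v$ with $w(x)>0$. Hence $w(t_1)>0$ or $w(t_2)>0$. By Hensel's lemma, one of the first two fields embeds in $K_v$.

Suppose that $\theta$ is a weak solution over $K$. The element $\theta(e_{E_1})$ commutes with $\theta(\Gal(K_{E_1}))$, on which $\sigma$ is non-trivial. So it has a fixed point, by Lemma~\ref{lem:force}(a). The element $\theta(e_{E_2})$ commutes with $\theta(\Gal(K_{E_2}))$, which contains an element over $((1,0),1,1)$. So it has no fixed point, by Lemma~\ref{lem:force}(b). By Lemma~\ref{lem:dichotomy}, the existence of fixed points on prim\-i\-tive vectors is the same for linked lifts. Thus $\theta_{E_1,P}$ and $\theta_{E_2,P}$ are not linked. This contradicts Proposition~\ref{prop:necessary}.
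\end{proof}

\begin{remark}
The hypothesis on $S$ in Theorem~\ref{IT:ep} cannot be dropped. Replace $H$ by $\langle h_1,h_2\rangle$ and $\mu$ by $h_1^{\kappa_1}h_2^{\kappa_2}$. This problem is split. Use \eqref{eq:sec1} at $E_1$ and \eqref{eq:sec2} at $E_2$. The first local solution fixes $0$. Under the second one, $e_{E_2}$ acts by $\xi\mapsto(1+\eps)\xi+e$, which has no fixed point. So no global solution induces both.
\end{remark}

\subsection{The homogeneous space}
We use the usual passage from embedding problems to homogeneous spaces, cf.\ \cite{PS}.

\begin{proof}[Proof of Theorem~\ref{IT:counter}]
Embed $G$ in $\SL_n(k)$ for some $n$. Then $H$ acts on $\SL_n/N$ from the right, and this action commutes with the left action of $\SL_n$. Let $Y$ be the twist of $\SL_n/N$ by $\mu$. The $F$-points of the quotient stack $[\SL_n\backslash Y]$ are the weak solutions of $(\mu,\alpha)$ over $F$. Since $H^1(F,\SL_n)$ is trivial, $Y(F)\ne\emptyset$ if and only if such a solution exists. Thus (a), (b) and (d) follow from Proposition~\ref{prop:counter}.

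Over an algebraically closed field $\bar F$ of characteristic $0$, the variety $\SL_n$ has only constant invertible functions, and its Picard and Brauer groups vanish. The Hochschild--Serre spectral sequence for $\SL_n\to Y_{\bar F}$ and Lemma~\ref{lem:superperfect} give
\[
\bar F[Y]^\times=\bar F^\times,\qquad
\Pic(Y_{\bar F})=H^1(N,\bar F^\times)=0,\qquad
\Br(Y_{\bar F})=H^2(N,\bar F^\times)=0 .
\]
The Hochschild--Serre spectral sequence for $\bar F/F$ now gives $\Br(Y_F)=\Br(F)$, and $H^1(Y_F,\bfT)=H^1(F,\bfT)$ for every $F$-torus $\bfT$. This is (c).
\end{proof}

\end{document}
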